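\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\Sch{{\mathcal S}}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\U{\mathcal U}
\def\cL{\mathcal L}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\jy{\langle y\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up for NLS with nonlinear damping]{On the exact range of powers
for which nonlinear damping prevents blow-up in Schr\"odinger equations}
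\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of energy-subcritical powers for which every nonlinear
damping, however small, makes all solutions of the nonlinear Schr\"odinger
equation global. The result holds in any dimension, with or without a harmonic
potential. If the focusing term is mass-critical or mass-supercritical, blow-up
occurs for every damping of lower power. If it is mass-supercritical, blow-up
also occurs for every small damping of the same power. In the solutions we
construct, the collapse is driven by the damping itself.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:nls}
\left\{
\begin{aligned}
i\d_t u+\frac12\Delta u&=V(x)u+\l|u|^{2\si_1}u-ia|u|^{2\si_2}u,
\quad t\ge0,\ x\in\R^d,\\
u_{\mid t=0}&=u_0\in\Sigma,
\end{aligned}
\right.
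\end{equation}
where $a>0$, $\l\in\R$ and $\Sigma=\{f\in H^1(\R^d),\ |x|f\in L^2(\R^d)\}$.
Throughout,
\[
V(x)=\frac12\sum_{j=1}^d\om_j^2x_j^2,\quad \om_j\ge0,\qquad
0<\si_1,\si_2<\frac{2}{(d-2)_+},\qquad s_c:=\frac d2-\frac1{\si_1}.
\]
The last term in \eqref{eq:nls} models multi-photon absorption in optics and
particle losses in condensates. It dissipates mass:
\begin{equation}\label{eq:mass}
\frac{d}{dt}\|u(t)\|_{L^2}^2=-2a\|u(t)\|_{L^{2\si_2+2}}^{2\si_2+2}.
\end{equation}
The basic question is whether this loss prevents collapse.

Extending \cite{AnSp,Da}, Antonelli, Carles and Sparber
\cite[Theorem~1.1]{ACS} proved that all solutions are global, for every $a>0$,
under the condition
\begin{equation}\label{eq:cond}
\l\ge0,\quad\text{or}\quad \si_1<\frac2d,\quad\text{or}\quad \si_2>\si_1,
\quad\text{or}\quad \si_1=\si_2=\frac2d .
\end{equation}
For $\si_1=\si_2=\si>2/d$ they obtained the same conclusion if
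$a\ge\min(\si,\sqrt\si)|\l|$. They left open the occurrence of blow-up in the
other cases; see \cite{FiKl} for simulations.

The blow-up results we are aware of require $V=0$ and $\si_1$ equal or close to
$2/d$. Darwich \cite{Da} obtained log-log blow-up for $\si_1=2/d$ and
$1/2\le\si_2<2/d$. Antonelli and Shakarov \cite{AnSh}, building on
\cite{MRS10}, obtained an open set of blowing-up data for $0<s_c\ll1$, small
$a$, and $s_c\si_1<\si_2\le\si_1$, with a further upper bound on $\si_2$ if
$d\ge4$. Both works perturb a stable blow-up regime of the undamped equation.
For general $s_c\in(0,1)$, even the existence of undamped self-similar profiles
is a conjecture (see \cite{Li}). It has been established for small $s_c$
\cite{BMR}, and at or near particular exponents with computer assistance
\cite{DS,DF,DL}.

We use a different mechanism, which gives the following.
\begin{itemize}
\item Condition \eqref{eq:cond} is necessary as well as sufficient, in all
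dimensions and for all $\om_j\ge0$.
\item If $\si_2<\si_1$, there is blow-up at an explicit rate that depends on
the damping power. For $s_c>0$ the whole mass is dissipated at the blow-up
time.
\item If $\si_1=\si_2$, self-similar profiles exist for all $s_c\in(0,1)$ and
all small $a>0$.
\end{itemize}

\begin{theorem}\label{theo:main}
Let $d\ge1$, $a>0$ and $\om_1,\dots,\om_d\ge0$.
\begin{enumerate}
\item If \eqref{eq:cond} holds, or if $\si_1=\si_2=\si$ and
$a\ge\frac{\si}{\sqrt{2\si+1}}|\l|$, then for every $u_0\in\Sigma$,
\eqref{eq:nls} has a unique solution $u\in C(\R_+;\Sigma)$.
\item Let $\l<0$. In each of the following cases there exist $u_0\in\Sigma$,
$T<\infty$ and $C>0$ such that the solution $u\in C([0,T);\Sigma)$ satisfies
\[
(T-t)^{\vartheta}\,\|\nabla u(t)\|_{L^2}\to C\quad\text{as }t\to T:
\]
\begin{enumerate}
\item $\si_1>2/d$ and $\si_2<\si_1$, with
$\vartheta=\dfrac{(1-s_c)\si_1}{2\si_2}$; here $\|u(t)\|_{L^2}\to0$ as
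$t\to T$;
\item $\si_1=2/d$ and $\si_2<\si_1$, with $\vartheta=\dfrac{3}{4+d\si_2}$;
\item $\si_1=\si_2=\si>2/d$ and $a<a_0|\l|$, with
$\vartheta=\dfrac{1-s_c}{2}$; here $a_0>0$ depends only on $d$ and $\si$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}
All solutions of \eqref{eq:nls} are global for every $a>0$ if and only if
\eqref{eq:cond} holds. If $\si_1\ne\si_2$, the same equivalence holds for each
fixed $a>0$.
\end{corollary}

The new content is part (2). The constant in part (1) is smaller than the one
in \cite{ACS}, but it is the known ``strong dissipation'' constant of
\cite{LP,KS}. We do not determine the exact set of blow-up values of $a$ in the
equal-power case: the range $a_0\le a/|\l|<\si/\sqrt{2\si+1}$ remains open. In
contrast with \cite{AnSh,Da}, we make no claim of stability.

The idea is that a ground state of width $\ell$ has mass proportional to
$\ell^{2s_c}$. If $s_c>0$, a solution which stays near the family of ground
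states while losing mass has to shrink. Then \eqref{eq:mass} suggests
$\ell^{2\si_2/\si_1}\approx ca(T-t)$. This motion is slow on the time scale
$\ell^2$ of the ground state if $\si_2<\si_1$, or if $\si_2=\si_1$ and $a$ is
small.

Several tools are borrowed. Backward integration from an accurate approximate
solution follows \cite{Me,RS,MRS14,LMR}. The parameters $(\ell,b,\beta)$ used
for $s_c=0$ are those of modulation theory \cite{FP}. The use of $L^{2\si+2}$
for self-similar solutions goes back to \cite{CW}. The self-similar resolvent
and the Birman--Schwinger reduction are used in \cite{Li} for the undamped
equation. Branches of profiles whose collapse speed tends to zero with the
dissipation were seen numerically for the Ginzburg--Landau equation in
\cite{PS}.

Section~\ref{sec:cauchy} proves part (1), and reduces part (2) to the
construction of an approximate solution and to a linear problem.
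Section~\ref{sec:lower} treats cases (a) and (b), and Section~\ref{sec:equal}
treats case (c).

\section{Basic properties of the Cauchy problem}\label{sec:cauchy}

We write $(f,g)=\RE\int f\bar g$ and $f_j(u)=|u|^{2\si_j}u$. Derivatives of
maps $\C\to\C$ are taken in the real sense.

\subsection{Global existence}

By \cite[Section~2]{ACS}, \eqref{eq:nls} has a unique maximal solution in
$\Sigma$, which is global unless $\|\nabla u(t)\|_{L^2}$ blows up in finite
time. Under \eqref{eq:cond}, part (1) is contained in
\cite[Theorem~1.1]{ACS}.

Let $\si_1=\si_2=\si$, and write $\bar u\nabla u=|u|(A+iB)$ with $A,B$ real.
After the usual regularization, the quantity
$E_{\rm lin}=\frac12\|\nabla u\|_{L^2}^2+\int V|u|^2$ satisfies
\[
\frac{dE_{\rm lin}}{dt}=-\int|u|^{2\si}\Big(a(2\si+1)|A|^2+a|B|^2
+2\si\l A\cdot B\Big)-2a\int V|u|^{2\si+2}.
\]
The quadratic form in $(A,B)$ is non-negative when
$a\sqrt{2\si+1}\ge\si|\l|$. This proves part (1).

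\subsection{Rescaled variables}

From now on $\l<0$, $\si_1\ge2/d$ and $\si_2\le\si_1$. We set
\[
\alpha=2-\frac{2\si_2}{\si_1}\in[0,2),\qquad
\eta=\min\Big(\si_2,\frac12\Big),\qquad \Lambda=\frac1{\si_1}+y\cdot\nabla .
\]
The substitution $u=|\l|^{-1/(2\si_1)}\tilde u(t,\sqrt2x)$ replaces $a$ by
$a|\l|^{-\si_2/\si_1}$ and reduces \eqref{eq:nls} to
\begin{equation}\label{eq:nls2}
i\d_tu-Hu+f_1(u)+iaf_2(u)=0,\qquad H=-\Delta+V,
\end{equation}
where now $V=\frac14\sum\om_j^2x_j^2$.

Let $\ell\in C^1([\tau_0,\infty);(0,1])$ satisfy
$0\le b:=-\ell'/\ell\le1$ and $\int^\infty\ell^2<\infty$. Put
\[
\G_{\gamma,\ell}w=e^{i\gamma}\ell^{-1/\si_1}w(\cdot/\ell),\qquad
u(t)=\G_{\tau,\ell(\tau)}w(\tau),\qquad T-t=\int_\tau^\infty\ell^2 .
\]
Then \eqref{eq:nls2} is equivalent to
\begin{equation}\label{eq:resc}
\E(w):=i\d_\tau w+\Delta w-w+ib\Lambda w-\ell^4Vw+N(w)=0,\qquad
N=f_1+ia\ell^\alpha f_2,
\end{equation}
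and
\begin{equation}\label{eq:norms}
\|u\|_{L^2}=\ell^{s_c}\|w\|_{L^2},\qquad
\|\nabla u\|_{L^2}=\ell^{s_c-1}\|\nabla w\|_{L^2}.
\end{equation}

We work in $X=\{v\in\Sigma,\ v(-y)=v(y)\}$, with the norms
\[
\|v\|_{(\tau)}=\|Jv\|_{L^2},\qquad Jv=\big(v,\nabla v,\ell(\tau)^2yv\big).
\]
Let $\U(\tau,\tau')$ be the propagator of $\d_\tau v=\A_0v$, where
$\A_0=i(\Delta-1+ib\Lambda-\ell^4V)$. It is conjugate to $e^{-itH}$ by $\G$.
Hence it satisfies Strichartz estimates on intervals of length one, with
uniform constants (see \cite[Section~2]{ACS}, \cite{Caz}). On bounded time
intervals, $e^{-itH}$ is bounded for the norm
$\|\nabla u\|_{L^2}+\|xu\|_{L^2}$. Therefore
\begin{equation}\label{eq:back}
\|\U(\tau,\tau')v\|_{(\tau)}\le
C\Big(\frac{\ell(\tau)}{\ell(\tau')}\Big)^{1-s_c}\|v\|_{(\tau')},
\qquad \tau\le\tau'.
\end{equation}

\subsection{From approximate to exact solutions}

Given an approximate solution $W$, we set $\A=\A_0+iN'(W)$.

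\begin{proposition}\label{prop:glue}
Let $W\in C([\tau_0,\infty);X)$ satisfy $|W|\le C$ and
$|\nabla W|\le C|W|^{1-\eta}$. Let $0<\delta\le\eta$. Let $\eps(\tau)>0$ be
non-increasing, with $\eps(\tau)\le C\eps(\tau+1)$ and
$\int^\infty\eps^{\delta/2}<\infty$. Assume:
\begin{itemize}
\item[(A)] $\|\E(W)\|_{(\tau)}\lesssim\eps^{1+\delta}$.
\item[(B)] For every measurable $X$-valued $F$ with
$\|F\|_{(\tau)}\lesssim\eps^{1+\delta/2}$, the equation $\d_\tau v=\A v+F$ has
a solution on some half-line with
$\|v\|_{(\tau)}\lesssim\eps^{1+\delta/4}$.
\end{itemize}
Then \eqref{eq:resc} has a solution $w\in C([\tau_1,\infty);X)$, for some
$\tau_1$, such that $\|w-W\|_{(\tau)}\lesssim\eps$.
\end{proposition}

\begin{proof}
The difference $v=w-W$ has to solve
\begin{equation}\label{eq:v}
\d_\tau v=\A v+i\mathcal R(v)+i\E(W),\qquad
\mathcal R(v)=N(W+v)-N(W)-N'(W)v.
\end{equation}

\emph{Step 1: pointwise bounds.} Let $\theta(v)=|v|^\delta+|v|^{2\si_1}$. For
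$j=1,2$ we have $|f_j'(W+v)-f_j'(W)|\lesssim\theta(v)$. Where $W\ne0$ we also
have
\[
|W|^{1-\eta}\,|f_j'(W+v)-f_j'(W)-f_j''(W)v|\lesssim\theta(v)|v| .
\]
Indeed, if $|v|\le|W|/2$, the left side is
$\lesssim|W|^{2\si_j-1-\eta}|v|^2\le|W|^{2\si_j-\eta-\delta}|v|^{1+\delta}$.
Otherwise it is $\lesssim|v|^{1+2\si_j-\eta}$. In both cases we conclude using
$\delta\le2\si_j-\eta\le2\si_1$.

Since $|\nabla W|\lesssim|W|^{1-\eta}$, it follows that $N'(W)$ is bounded in
$W^{1,\infty}$, and that
\begin{equation}\label{eq:R}
|J\mathcal R(v)|\lesssim\theta(v)|Jv|,\qquad
|\mathcal R(v)-\mathcal R(\tilde v)|\lesssim
(\theta(v)+\theta(\tilde v))|v-\tilde v|.
\end{equation}

\emph{Step 2: intervals of length one.} We have
$|[J,\d_\tau-\A]v|\lesssim|Jv|$. Hence the propagator $A(\tau,\tau')$ of $\A$
satisfies uniform Strichartz estimates on $[n,n+1]$, both for $v$ and for $Jv$.
Let $r\in\{2+\delta,2+2\si_1\}$ and let $(q,r)$ be admissible. Then $q>2$ and
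$H^1\subset L^r$, so on $[n,n+1]$
\[
\big\||v|^{r-2}g\big\|_{L^{q'}L^{r'}}\lesssim
\|v\|_{L^\infty H^1}^{r-2}\|g\|_{L^qL^r}.
\]
By \eqref{eq:R} and (A), Kato's fixed point argument
\cite[Section~4.4]{Caz} gives the following for $n\ge n_0$, with
$\eps_n=\eps(n)$. If $\|v_n\|_{(n)}\le\eps_n$, then \eqref{eq:v} has a solution
on $[n,n+1]$ with $v(n)=v_n$ and $\|v\|_{(\tau)}\lesssim\eps_n$. Moreover
\[
v(n+1)=A(n+1,n)v_n+G_n(v_n),\qquad
\|G_n(v_n)\|_{(n+1)}\lesssim\eps_n^{1+\delta},
\]
and $G_n$ is continuous on this ball for the $L^2$ norm.

\emph{Step 3: fixed point.} Let $\mathcal H$ and $\mathcal H'$ be the Hilbert
spaces of sequences in $X$, indexed by $n\ge n_0$, with squared norms
\[
\sum\eps_n^{-2}\|v_n\|_{(n)}^2\qquad\text{and}\qquad
\sum\eps_n^{-2-\delta}\|g_n\|_{(n+1)}^2 .
\]
Given $g\in\mathcal H'$, apply (B) to $F(\tau)=A(\tau,n+1)g_n$,
$\tau\in[n,n+1)$, and extend the solution back to $\tau=n_0$. This gives
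$v\in\mathcal H$ with
\[
v_{n+1}=A(n+1,n)v_n+g_n .
\]
Let $\mathcal Tg$ be the solution of this recursion with least norm in
$\mathcal H$. The map $\mathcal T$ is linear and has closed graph, so it is
bounded.

On the unit ball of $\mathcal H$, consider
$v\mapsto\mathcal T\big((\mathbf 1_{n\ge n_1}G_n(v_n))_n\big)$. The argument of
$\mathcal T$ has squared norm $\lesssim\sum_{n\ge n_1}\eps_n^\delta$, so the
ball is mapped into itself if $n_1$ is large. The map is weakly continuous,
because $\Sigma$ embeds compactly in $L^2$. The Schauder--Tychonoff theorem
gives a fixed point. The corresponding solutions from Step~2 fit together on
$[n_1,\infty)$.
\end{proof}

\subsection{The ground state}

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+f_1(Q)=0$. It is
smooth, $Q'/Q\to-1$ at infinity, and each derivative of $Q$ is $\O(Q)$. Set
\[
Lv=-\Delta v+v-f_1'(Q)v=L_+\RE v+iL_-\IM v,\qquad \cL=-iL .
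\]
We use the following classical facts.
\begin{itemize}
\item $L_-\ge0$ and $\ker L_-=\R Q$. The operator $L_+$ has exactly one
negative eigenvalue, with a radial eigenfunction, and
$\ker L_+=\operatorname{span}\{\d_jQ\}$ \cite{We,Kw,CGNT}. In particular $L_+$
is invertible on even functions.
\item If $s_c>0$, there exist $e_0>0$ and $Y_+=\overline{Y_-}\in\Sch$, not
zero, with $\cL Y_\pm=\pm e_0Y_\pm$ \cite{Gr,CMM}.
\end{itemize}
Writing $Y_+=Y_1+iY_2$, we have $L_-Y_2=e_0Y_1\ne0$ and $L_+Y_1=-e_0Y_2$, so
\begin{equation}\label{eq:Y}
(L_+Y_1,Y_1)=-(L_-Y_2,Y_2)<0 .
\end{equation}
The same computation applies to the odd part of $Y_+$, unless it vanishes.
Since $L_+\ge0$ on odd functions, $Y_\pm$ are even.

Direct computation gives $L_+\Lambda Q=-2Q$ and
$(\Lambda Q,Q)=-s_c\|Q\|_{L^2}^2$. If $s_c=0$, we set
$\rho=\frac14L_+^{-1}(|y|^2Q)$. Then
\begin{equation}\label{eq:rho}
L_-(|y|^2Q)=-4\Lambda Q,\qquad
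(\rho,Q)=-\tfrac18(|y|^2Q,\Lambda Q)=\tfrac18\|yQ\|_{L^2}^2>0 .
\end{equation}

Let $\mathcal Y$ be the space of smooth even functions $h$ such that every
derivative of $h/Q$ grows at most polynomially.

\begin{lemma}\label{lem:Y}
If $h\in\mathcal Y$ and $(h,iQ)=0$, then $L\phi=h$ has a solution
$\phi\in\mathcal Y$.
\end{lemma}

\begin{proof}
There is an even solution in $\bigcap_kH^k$. For large $|y|$, the zero order
coefficients of $L_\pm$ are positive and $L_\pm(|y|^{k+1}Q)\ge|y|^kQ$. By the
maximum principle, $|h|\lesssim\jy^kQ$ implies $|\phi|\lesssim\jy^{k+1}Q$.
Differentiating the equation, the same argument applies inductively to all
derivatives of $\phi$.
\end{proof}

\section{The case $\si_2<\si_1$}\label{sec:lower}

Here $0<\alpha<2$. We write $\mu=\ell^\alpha$ and $\nu=\ell^4$, and we fix an
integer $M\ge6$, to be chosen later.

\subsection{Approximate solutions}

We look for a profile $P(z,y)$ and a real polynomial $B(z)$ depending on small
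parameters $z$. Each parameter has a weight. We denote by $P_k$ and $B_k$
polynomials in $z$ that are homogeneous of weight $k$, where $P_k$ has
coefficients in $\mathcal Y$. Since $f_j(Q(1+\xi))=Q^{2\si_j+1}f_j(1+\xi)$, all
Taylor coefficients in $z$ that appear below belong to $\mathcal Y$.

\subsubsection*{The case $s_c>0$}
Let $z=(\mu,\nu)$, with weights $(1,2)$. If $b=B(z)$ and $W=P(z)$, then
$\E(W)=\Psi(z)$, where
\[
\Psi=-iB(\alpha\mu\d_\mu+4\nu\d_\nu)P+\Delta P-P+iB\Lambda P-\nu VP
+f_1(P)+ia\mu f_2(P).
\]
Insert $P=Q+\sum_{k=1}^MP_k$ and $B=\sum_{k=1}^MB_k$. The part of $\Psi$ of
weight $k$ is
\[
-LP_k+iB_k\Lambda Q+h_k,
\]
where $h_k$ depends only on the $P_j,B_j$ with $j<k$. Since
$(\Lambda Q,Q)\ne0$, we can choose $B_k$, and then $P_k$ by
Lemma~\ref{lem:Y}, so that this part vanishes. As $h_1=ia\mu f_2(Q)$,
\[
B_1=c_1\mu,\qquad
c_1=\frac{a\int Q^{2\si_2+2}}{s_c\|Q\|_{L^2}^2}>0 .
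\]
Let $\ell$ solve $\ell'=-B(\ell^\alpha,\ell^4)\ell$ with a small positive
initial value. Then
\begin{equation}\label{eq:lawa}
\tau\ell^\alpha\to\frac1{\alpha c_1},\qquad \tau b\to\frac1\alpha
\qquad\text{as }\tau\to\infty.
\end{equation}

\subsubsection*{The case $s_c=0$}
Let $z=(b,\beta,\mu,\nu)$, with weights $(1,2,3,4)$. If $b'=\beta-b^2$,
$\beta'=B(z)$ and $W=e^{-ib|y|^2/4}P(z)$, then
$\E(W)=e^{-ib|y|^2/4}\Psi(z)$, where
\begin{align*}
\Psi={}&i\big((\beta-b^2)\d_b+B\d_\beta-\alpha b\mu\d_\mu-4b\nu\d_\nu\big)P\\
&+\Delta P-P+\tfrac14\beta|y|^2P-\nu VP+f_1(P)+ia\mu f_2(P).
\end{align*}
Insert $P=Q+\sum_{k=2}^MP_k$ and $B=\sum_{k=3}^MB_k$. The part of weight $2$
vanishes for $P_2=\beta\rho$. For $k\ge3$, the part of weight $k$ is
$-LP_k+iB_k\rho+h_k$, with $h_k$ determined by the previous steps. By
\eqref{eq:rho} it can again be cancelled. As $h_3=ia\mu f_2(Q)$,
\[
B_3=-c_2\mu,\qquad c_2=\frac{a\int Q^{2\si_2+2}}{(\rho,Q)}>0 .
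\]

To solve the equations for the parameters, set $\kappa=1/\tau$ and
$(\tilde b,\tilde\beta,\tilde\mu)=(\tau b,\tau^2\beta,\tau^3\mu)$. Denoting
$\tau\,d/d\tau$ by a dot, we get
\[
\dot\kappa=-\kappa,\quad
\dot{\tilde b}=\tilde b+\tilde\beta-\tilde b^2,\quad
\dot{\tilde\beta}=2\tilde\beta-c_2\tilde\mu+\kappa\Gamma,\quad
\dot{\tilde\mu}=(3-\alpha\tilde b)\tilde\mu .
\]
Here $\Gamma$ is a polynomial in $\kappa,\tilde b,\tilde\beta,\tilde\mu$ and
$\tau^4\nu=|\kappa|^{12/\alpha-4}\tilde\mu^{4/\alpha}$. So the system is $C^1$
for $\tilde\mu>0$. It has the equilibrium
\[
\kappa=0,\qquad \tilde b=\frac3\alpha>1,\qquad
\tilde\beta=\tilde b^2-\tilde b,\qquad \tilde\mu=\frac{2\tilde\beta}{c_2}>0 .
\]
The form $d\kappa$ is a left eigenvector of the linearization, with eigenvalue
$-1$. It therefore does not vanish on the stable subspace, and the stable
manifold contains a point with $\kappa>0$. The orbit of this point gives a
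solution for which
\begin{equation}\label{eq:lawb}
\tau^3\ell^\alpha,\quad \tau b,\quad \tau^2\beta\quad
\text{have positive limits, independent of }M .
\end{equation}

\subsubsection*{Estimates in both cases}
Along the chosen trajectory, a monomial of weight $k$ is $\O(\tau^{-k})$, and
$\ell^2=\O(1/\tau)$.

To keep the profile away from zero, take $\Xi\in C_c^\infty(\C;\C)$ with
$|\Xi|\le1/2$ and $\Xi(\xi)=\xi$ near $0$. From now on we replace $P$ by
$Q\big(1+\Xi(P/Q-1)\big)$. This does not change the Taylor series at $z=0$. Now
$Q/2\le|P|\le3Q/2$, and all derivatives of $P/Q$ in $(z,y)$ grow at most
polynomially in $y$. Thus $W$, $N'(W)$ and $\Psi$ are smooth functions of $z$
with values in $\Sch$, and the Taylor series of $\Psi$ has no term of weight
$\le M$. Consequently $|\nabla W|\lesssim|W|^{1-\eta}$ and, in $\Sch$,
\begin{equation}\label{eq:W}
W-Q=\O(\tau^{-1}),\quad N'(W)-f_1'(Q)=\O(\tau^{-1}),\quad
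\E(W)=\O(\tau^{-M-1}).
\end{equation}

Differentiating with respect to the parameters produces approximate solutions
of the linearized equation. Write the parameters and their equations as
$\zeta'=Z(\zeta)$, with components numbered from $0$:
\begin{align*}
\zeta&=(\gamma,\log\ell),& Z&=(1,-B)&&\text{if }s_c>0,\\
\zeta&=(\gamma,\log\ell,b,\beta),& Z&=(1,-b,\beta-b^2,B)&&\text{if }s_c=0.
\end{align*}
For all $\zeta$, the function $U(\zeta)=\G_{\gamma,\ell}W$ satisfies
\[
i\ell^{-2}Z\cdot\d_\zeta U-HU+f_1(U)+iaf_2(U)
=\ell^{-2}\G_{\gamma,\ell}\tilde\Psi,
\]
where $\tilde\Psi=\Psi$ if $s_c>0$, and $\tilde\Psi=e^{-ib|y|^2/4}\Psi$ if
$s_c=0$. Differentiate in $\zeta_j$, and set
$E_j=\G_{\gamma,\ell}^{-1}\d_{\zeta_j}U$ along the trajectory, with
$\gamma=\tau$. We obtain, in $\Sch$,
\begin{equation}\label{eq:E}
(\d_\tau-\A)E_j=-\sum_kD_{kj}E_k+\O(\tau^{1-M}),\qquad
D_{kj}=\ell^2\d_{\zeta_j}(\ell^{-2}Z_k).
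\end{equation}
The terms of $Z_k$ have weight at least $k$. For $j\ge1$, $\d_{\zeta_j}$ lowers
weights by $j-1$, while $D_{k0}=0$. Hence
\begin{equation}\label{eq:D}
D_{kj}=\O(\tau^{j-k-1}).
\end{equation}
Moreover $E_j\to E_j^0$ in $\Sch$, where
\[
E_0^0=iQ,\qquad E_1^0=-\Lambda Q,\qquad E_2^0=-\tfrac i4|y|^2Q,\qquad
E_3^0=\rho .
\]

The limits of $\tau b$, $\tau(N'(W)-f_1'(Q))$ and $\tau^{k+1-j}D_{kj}$ involve
only terms of lowest weight. These quantities are therefore bounded
\emph{independently of $M$} for $\tau\ge\tau_0(M)$.

\subsection{The linearized equation}

If $s_c>0$, we add the functions $E_\pm=E_\pm^0=Y_\pm$ to our list. In both
cases we then have four linearly independent functions $E_j^0$. Their real span
$\mathcal N$ is invariant under $\cL$. Set
\[
X^\perp=\{v\in X,\ (v,iE)=0\text{ for all }E\in\mathcal N\}.
\]

\begin{lemma}\label{lem:coer}
We have $(Lv,v)\ge c\|v\|_{H^1}^2$ on $X^\perp$, for some $c>0$. The matrix
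$\big((E_j^0,iE_k^0)\big)$ is invertible.
\end{lemma}

\begin{proof}
We argue in the even $H^1$ functions satisfying the same orthogonality
conditions. For such $v$ and $E\in\mathcal N$, $(LE,v)=(i\cL E,v)=0$.

The space $\mathcal N$ contains some $E_*$ with $(LE_*,E_*)<0$. If $s_c>0$,
this is \eqref{eq:Y}. If $s_c=0$, it follows from $(L\Lambda Q,\Lambda Q)=0$
and $(L\Lambda Q,\rho)\ne0$.

Since $L$ has only one negative eigenvalue, its form is non-negative on
$\{(LE_*,v)=0\}$, and there it vanishes only on $\ker L=\R iQ$. But
$iQ\notin X^\perp$, because $(Q,\Lambda Q)\ne0$ if $s_c>0$ and $(Q,\rho)\ne0$
if $s_c=0$. So the form is positive definite. It is coercive, since
$(f_1'(Q)v,v)$ is weakly continuous on $H^1$.

Finally, if $E\in\mathcal N\cap X^\perp$, then $(LE,E)=0$, so $E=0$.
\end{proof}

\begin{proposition}\label{prop:lin1}
There exists $K_0$, independent of $M$, with the following property. If $K>K_0$
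and $\|F\|_{(\tau)}\lesssim\tau^{-K}$, then $\d_\tau v=\A v+F$ has a solution
on some half-line with $\|v\|_{(\tau)}\lesssim\tau^{4-K}$.
\end{proposition}

\begin{proof}
We construct an approximate right inverse on $[\tau_1,\infty)$, linear in $F$.
Assume $\|F\|_{(\tau)}\le\tau^{-K}$. All constants are independent of $\tau_1$,
and $C_0$ is also independent of $K$ and $M$.

\emph{Step 1: the component in $X^\perp$.} Consider
\begin{equation}\label{eq:perp}
\d_\tau v=\A v+F-\sum_jm_jE_j,
\end{equation}
where the real numbers $m_j$ are defined by
\[
\sum_jm_j(E_j,iE_k^0)=\big((\A-\cL)v+F,iE_k^0\big)\quad\text{for all }k .
\]
This system is invertible for large $\tau$, by Lemma~\ref{lem:coer}. Note that
\[
\A-\cL=-b\Lambda-i\nu V+i\big(N'(W)-f_1'(Q)\big).
\]
As $E_k^0\in\Sch$, we get
\begin{equation}\label{eq:m}
|m|\le C_0\big(\tau^{-1}\|v\|_{L^2}+\|F\|_{L^2}\big).
\end{equation}
For $E\in\mathcal N$ we have $\frac{d}{d\tau}(v,iE)=-(v,i\cL E)$. So
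\eqref{eq:perp} preserves $X^\perp$.

On $X^\perp$, the quantity $e=(Lv,v)+\ell^4\|yv\|_{L^2}^2$ is equivalent to
$\|v\|_{(\tau)}^2$. We have $(Lv,\cL v)=0$. Integration by parts gives
\[
|(Lv,\Lambda v)|\lesssim\|v\|_{H^1}^2,\qquad
\nu|(Lv,iVv)|+\ell^4|(|y|^2v,i\Delta v)|\lesssim\ell^2\|v\|_{(\tau)}^2 .
\]
The remaining terms in $e'$ are bounded using \eqref{eq:W}, \eqref{eq:m} and
$b+\ell^2=\O(1/\tau)$. These computations are justified by density, since
$N'(W)\in\Sch$. We find
\[
|e'|\le\frac{C_0}{\tau}\,e+C_0\sqrt e\,\|F\|_{(\tau)} .
\]
Solve \eqref{eq:perp} backward from $v(S)=0$ and let $S\to\infty$. If
$K>C_0+1$, Gronwall's lemma shows that these solutions converge. The limit
$v^\perp$ satisfies $\|v^\perp\|_{(\tau)}\lesssim\tau^{1-K}$, and then
$|m|\lesssim\tau^{-K}$ by \eqref{eq:m}.

\emph{Step 2: the other components.} For the numerical indices, we solve
\[
c_k'=\sum_jD_{kj}c_j+m_k .
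\]
By \eqref{eq:D}, the functions $\tilde c_k=\tau^kc_k$ obey a linear system with
matrix of norm at most $C_0/\tau$ and source $\O(\tau^{3-K})$. If $K>C_0+4$,
integration from infinity gives $|c_k|\lesssim\tau^{4-K}$.

If $s_c>0$, we also solve $c_\pm'=\pm e_0c_\pm+m_\pm$, from infinity for $c_+$
and from $c_-(\tau_1)=0$ for $c_-$. This gives $|c_\pm|\lesssim\tau^{-K}$.

\emph{Step 3: conclusion.} Let $\mathcal PF=v^\perp+\sum c_jE_j$. By
\eqref{eq:E} and $(\A-\cL)Y_\pm=\O(1/\tau)$,
\[
(\d_\tau-\A)\mathcal PF=F+\mathcal QF,\qquad
\|\mathcal QF\|_{(\tau)}\lesssim\tau^{5-M-K}+\tau^{-1-K}\lesssim\tau^{-1-K}.
\]
Thus $\mathcal Q$ has norm $\O(1/\tau_1)$ for the norm
$\sup_{\tau\ge\tau_1}\tau^K\|F\|_{(\tau)}$. For large $\tau_1$,
$v=\mathcal P(1+\mathcal Q)^{-1}F$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}, cases (a) and (b)]
Take $\delta=\eta$ and $\eps=\tau^{-n}$, with $n>\max(K_0,16/\delta)$. Then
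choose $M\ge n(1+\delta)$. Assumption (A) of Proposition~\ref{prop:glue}
follows from \eqref{eq:W}. Assumption (B) follows from
Proposition~\ref{prop:lin1} with $K=n(1+\delta/2)$. We obtain a solution of
\eqref{eq:resc} with $w(\tau)\to Q$ in $H^1$.

By \eqref{eq:lawa} and \eqref{eq:lawb}, $\int^\infty\ell^2<\infty$, and as
$t\to T$,
\[
\ell\sim c(T-t)^{1/(2-\alpha)}\quad\text{if }s_c>0,\qquad
\ell\sim c(T-t)^{3/(6-\alpha)}\quad\text{if }s_c=0 .
\]
Here $2-\alpha=2\si_2/\si_1$, and $6-\alpha=4+d\si_2$ when $s_c=0$. We conclude
with \eqref{eq:norms} and a translation in time.
\end{proof}

\section{The case $\si_1=\si_2$}\label{sec:equal}

Let $\si_1=\si_2=\si>2/d$, $f=f_1$ and $p=2\si+2$. Then $N=(1+ia)f$ and
$0<s_c<1$. We will take $b$ constant and $\ell=e^{-b\tau}$.

\subsection{Self-similar profiles}

\begin{proposition}\label{prop:profile}
There exists $a_0=a_0(d,\si)>0$ such that for each $a\in(0,a_0)$ there are
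$b\in(0,1)$ and a smooth, radial, nowhere vanishing solution of
\begin{equation}\label{eq:Phi}
\Delta\Phi-\Phi+ib\Lambda\Phi+(1+ia)|\Phi|^{2\si}\Phi=0,
\end{equation}
which satisfies $|\Phi|\lesssim\jy^{-1/\si}$,
$|\nabla\Phi|\lesssim\jy^{-1}|\Phi|$ and $\nabla\Phi\in H^1$.
\end{proposition}

We first study the resolvent of $A_b=1-\Delta-ib\Lambda$, for $0<b\le1$. The
group $S_b(s)=e^{-isA_b}$ is given by
\[
S_b(s)F=e^{-is-bs/\si}\big(e^{it\Delta}F\big)(e^{-bs}\,\cdot),\qquad
t=\frac{1-e^{-2bs}}{2b}.
\]
Energy subcriticality means that $\frac d2-\frac dp<1$, and also that
$\frac1\si-\frac dp>0$. For $s>0$, the dispersive estimate gives
\[
\|S_b(s)\|_{L^{p'}\to L^p}\lesssim
e^{-(1/\si-d/p)bs}\min(s,1)^{-(d/2-d/p)} .
\]
Hence $R_b=i\int_0^\infty S_b(s)\,ds$ maps $L^{p'}$ to $L^p$ with norm
$\O(1/b)$. We have $A_bR_bF=F$ for $F\in L^{p'}$, and $R_bA_bG=G$ if
$G,A_bG\in L^{p'}$. Set $R_0=(1-\Delta)^{-1}$ and
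\[
\|F\|_{q,k}=\big\|\min(\jy,1/b)^kF\big\|_{L^q}.
\]

\begin{lemma}\label{lem:res}
For each integer $k\ge0$, uniformly in $b\in(0,1]$,
\[
\|R_0F\|_{p,k}\lesssim\|F\|_{p',k},\qquad
\|(R_b-R_0)F\|_{p,k}\lesssim b\,\|F\|_{p',k+2}.
\]
\end{lemma}

\begin{proof}
The kernel $G_0$ of $R_0$ satisfies $\jy^jG_0\in L^1\cap L^{p/2}$ and
$\jy^j\nabla G_0\in L^1$ for all $j$. Young's inequality gives the first bound,
and also the same bound with the weight $\jy^k$. It further shows that
$\Theta=i\Lambda R_0$ satisfies
$\|\jy^j\Theta F\|_{L^{p'}}\lesssim\|\jy^{j+1}F\|_{L^{p'}}$.

If $F$ is supported in $\jy>1/b$, then
\[
\|(R_b-R_0)F\|_{p,k}\lesssim b^{-k-1}\|F\|_{L^{p'}}=b\|F\|_{p',k+2}.
\]
Now let $F$ be supported in $\jy\le1/b$. Since $A_bR_0=1-b\Theta$, we have
$R_b=R_0+bR_b\Theta$ on weighted functions. Iterating,
\[
(R_b-R_0)F=\sum_{j=1}^{k+1}b^jR_0\Theta^jF+b^{k+2}R_b\Theta^{k+2}F .
\]
The $j$-th term has norm
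$\lesssim b^j\|\jy^{k+j}F\|_{L^{p'}}\le b\|\jy^{k+1}F\|_{L^{p'}}$. The last
term has norm $\lesssim b^{k+2}b^{-k-1}\|\jy^{k+2}F\|_{L^{p'}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Fix an integer $k$ with $\si k\ge1$ and $k(p-1)>d+1+p/\si$. Let
$\delta_0=\min(1,2\si)$. Throughout, $b$ is small, and constants are
independent of $b$ unless written $C_b$.

\emph{Step 1: existence.} We fix $b$ and treat $a$ as an unknown. We look for
$\Phi=Q+v$, with $v$ radial and $(v,iQ)=0$, such that
\begin{equation}\label{eq:fix}
\Phi=R_b\big[(1+ia)f(\Phi)\big].
\end{equation}
Let $\mathcal M(v,a)=v-R_0f'(Q)v-iaQ$. Since $R_0f(Q)=Q$, \eqref{eq:fix} reads
\begin{align*}
\mathcal M(v,a)={}&(R_b-R_0)\big[(1+ia)f(Q+v)\big]\\
&+R_0\big[(1+ia)(f(Q+v)-f(Q))-f'(Q)v\big].
\end{align*}
The operator $R_0f'(Q)$ is compact on $L^p$. So $\mathcal M$ is Fredholm of
index zero from $\{v\in L^p_{\rm rad},\ (v,iQ)=0\}\times\R$ to
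$L^p_{\rm rad}$. If $\mathcal M(v,a)=0$, then $Lv=iaf(Q)$. Pairing with $iQ$
gives $a=0$, and then $v=0$. Thus $\mathcal M$ is invertible. Because
$\|R_0f'(Q)v\|_{p,k}\lesssim\|v\|_{L^p}$, its inverse is bounded for
$\|\cdot\|_{p,k}$, uniformly in $b$.

Since $2\si k\ge2$, H\"older's inequality gives
\[
\|f(\Phi)-f(\tilde\Phi)\|_{p',k+2}\lesssim
\big(\|\Phi\|_{p,k}+\|\tilde\Phi\|_{p,k}\big)^{2\si}
\|\Phi-\tilde\Phi\|_{p,k}.
\]
Also $\|f'(Q+v)-f'(Q)\|_{L^{p/(2\si)}}\lesssim\|v\|_{L^p}^{\delta_0}$ for small
$v$. By Lemma~\ref{lem:res}, the right side of the equation for
$\mathcal M(v,a)$ is $\O(b)$ at $(v,a)=0$. On the ball
$\|v\|_{p,k}+|a|\le\varrho$, its Lipschitz constant is
$\O(b+\varrho^{\delta_0})$. For a fixed small $\varrho$, the contraction
principle gives a solution with
\[
\|v\|_{p,k}+|a|\lesssim b .
\]
It depends continuously on $b>0$, since $R_b$ is strongly continuous in $b$ and
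the weights vary continuously.

The function $\Phi$ solves \eqref{eq:Phi}. Pairing \eqref{eq:Phi} with $iQ$,
and using $L(iQ)=0$, we find
\[
-bs_c\|Q\|_{L^2}^2+a\|Q\|_{L^p}^p=\O(b^{1+\delta_0}).
\]
So $a(b)>0$ for small $b$, and $a(b)\to0$ as $b\to0$. By continuity, $a(b)$
takes every value in some interval $(0,a_0)$, with $b$ as small as the next
steps require.

\emph{Step 2: first bounds.} The power is subcritical, so interior elliptic
estimates give $\Phi\in C^2$. On $|y|\le3/b$ the drift $by$ is bounded, so
$\Phi$ and $\nabla\Phi$ are bounded there uniformly in $b$. As $\Phi\to Q$ in
$L^p$, it follows that
\begin{equation}\label{eq:unif}
\sup_{|y|\le2/b}|\Phi-Q|\to0\quad\text{as }b\to0 .
\end{equation}

Let $\delta_hF=F(\cdot+h)-F$, so that
$\delta_hS_b(s)=S_b(s)\delta_{e^{-bs}h}$. For $\varrho\le1$, set
$\Omega(\varrho)=\sup_{|h|\le\varrho}\|\delta_h\Phi\|_{L^p}$. We use
\eqref{eq:fix}, split the integral at $|y|=2/b$, and note that
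$\|\Phi\|_{L^p(|y|\ge1/b)}\lesssim b^k$. This gives
\[
\Omega(\varrho)\lesssim b^{-1}\sup_{|h|\le\varrho}\|\delta_hf(\Phi)\|_{L^{p'}}
\lesssim b^{-1}\big(b^{-d}\varrho+b^{2\si k}\Omega(\varrho)\big).
\]
The last term can be absorbed, so $\|\nabla\Phi\|_{L^p}\lesssim b^{-d-1}$. For
$r=|y|\ge1/b$,
\[
|\Phi(r)|^p\le p\int_r^\infty|\Phi|^{p-1}|\Phi'|\lesssim b^{k(p-1)-d-1}.
\]
By the choice of $k$,
\begin{equation}\label{eq:tail}
|\Phi(r)|^{2\si}\le b^2\quad\text{for }r\ge1/b .
\end{equation}

Differentiating \eqref{eq:fix} gives
\begin{equation}\label{eq:grad}
\nabla\Phi=i\int_0^\infty e^{-bs}S_b(s)\nabla N(\Phi)\,ds,\qquad
\|e^{-bs}S_b(s)\|_{L^2\to L^2}=e^{-(1-s_c)bs}.
\end{equation}
Since $\nabla N(\Phi)\in L^{p'}$, the integral over $[0,1]$ belongs to $L^2$ by
the dual Strichartz estimate. The group property then gives
$\nabla\Phi\in L^2$.

\emph{Step 3: $\Phi$ does not vanish.} Write \eqref{eq:Phi} as
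$\Delta\Phi=-i(br\Phi'+G)$, with $G=(b/\si+i)\Phi-iN(\Phi)$. Set
\[
I(r)=r^{d-1}\Big(\frac{br}2|\Phi'|^2+\RE\big(G\overline{\Phi'}\big)\Big).
\]
Since $\RE\big((br\Phi'+G)\overline{\Delta\Phi}\big)=0$, we have
\[
I'=r^{d-1}\Big(\frac{(2-d)b}{2}|\Phi'|^2+\RE\big(G'\overline{\Phi'}\big)\Big)
=r^{d-1}|\Phi'|^2\Big((1-s_c)b+\O(|\Phi|^{2\si})\Big).
\]
Along some sequence $r\to\infty$ we have $r^d(|\Phi'|^2+|\Phi|^p)\to0$. Along
it $I\to0$, because $\frac d2-\frac dp<1$. Consequently, if
$|\Phi|^{2\si}\le b^2$ on $[r_0,\infty)$, then $I(r_0)\le0$, and so
\begin{equation}\label{eq:ric}
br_0|\Phi'(r_0)|\lesssim|\Phi(r_0)| .
\end{equation}

By \eqref{eq:unif}, there is a fixed $r_*$ such that $\Phi\ne0$ on $[0,r_*]$
and $|\Phi|^{2\si}\le1/2$ on $[r_*,1/b]$. On the latter interval,
$P=e^{ibr^2/4}\Phi$ satisfies
\[
\Delta|P|^2=2|\nabla P|^2+2\Big(1-\frac{b^2r^2}4-|P|^{2\si}\Big)|P|^2\ge0 .
\]
Suppose $\Phi(r_0)=0$. If $r_0<1/b$, this inequality shows that $|\Phi|$ is
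non-decreasing on $[r_0,1/b]$. So in any case \eqref{eq:tail} holds on all of
$[r_0,\infty)$. Then \eqref{eq:ric} gives $\Phi'(r_0)=0$, hence $\Phi\equiv0$,
which is false.

Thus $\Phi$ never vanishes, and is therefore smooth. By \eqref{eq:tail} and
\eqref{eq:ric}, $|\nabla\Phi|\le C_b\jy^{-1}|\Phi|$.

\emph{Step 4: second derivatives and decay.} We now know that $N'(\Phi)$ is
Lipschitz, and that it is $\O(b^2)$ for $r\ge1/b$. Set
$\Omega_1(\varrho)=\sup_{|h|\le\varrho}\|\delta_h\nabla\Phi\|_{L^2}$. By
\eqref{eq:grad},
\[
\Omega_1(\varrho)\lesssim
b^{-1}\sup_{|h|\le\varrho}\|\delta_h(N'(\Phi)\nabla\Phi)\|_{L^2}
\lesssim b\,\Omega_1(\varrho)+C_b\varrho .
\]
Hence $\nabla\Phi\in H^1$. Finally, \eqref{eq:Phi} can be written
\[
\big(r^{1/\si+i/b}\Phi\big)'
=\frac ib\,r^{1/\si+i/b-1}\big(\Delta\Phi+N(\Phi)\big).
\]
We have $\int_1^\infty r^{1/\si-1}|\Delta\Phi|\,dr<\infty$ by Cauchy--Schwarz,
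since $s_c>0$. We have $\int_1^\infty|\Phi|^{2\si}r^{-1}dr<\infty$ by
H\"older's inequality. Gronwall's lemma shows that $r^{1/\si}|\Phi|$ is
bounded.
\end{proof}

\subsection{Localization}

Fix $a$, $b$ and $\Phi$ as in Proposition~\ref{prop:profile}. Constants may now
depend on them. The tail $|y|^{-1/\si}$ is not square integrable, so we cut it
off.

Take a radial $\chi\in C_c^\infty(\R^d;[0,1])$, equal to $1$ near the origin,
with $|\nabla\chi|\lesssim\chi^{1-\eta}$. A high power of a standard cut-off
has this property. Set
\[
\ell=e^{-b\tau},\qquad W=\chi(\ell y)\Phi .
\]
Then $W$ is bounded and $|\nabla W|\lesssim|W|^{1-\eta}$. Since
$(\d_\tau+by\cdot\nabla)\chi(\ell y)=0$,
\[
\E(W)=2\ell\nabla\chi\cdot\nabla\Phi+\ell^2(\Delta\chi)\Phi
+(\chi^{2\si+1}-\chi)N(\Phi)-\ell^4V\chi\Phi,
\]
where $\chi$ and its derivatives are evaluated at $\ell y$. The first term is
$\O(\ell)$ in $H^1$. The other terms and their gradients are
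$\O(\ell^2|\Phi|)$. All terms are supported in $|y|\lesssim1/\ell$, and on this
set $\Phi$ has $L^2$ norm $\O(\ell^{-s_c})$. Therefore
\begin{equation}\label{eq:resid}
\|\E(W)\|_{(\tau)}\lesssim\ell,\qquad
\|\nabla W\|_{L^2}\to\|\nabla\Phi\|_{L^2}>0 .
\end{equation}

\subsection{The linearized equation}

The next result needs no information on the unstable modes of $\Phi$.

\begin{proposition}\label{prop:lin2}
Let $\kappa_2>\kappa_1>\kappa_0:=(1-s_c)b$. If
$\|F\|_{(\tau)}\lesssim e^{-\kappa_2\tau}$, then $\d_\tau v=\A v+F$ has a
solution on some half-line with $\|v\|_{(\tau)}\lesssim e^{-\kappa_1\tau}$.
\end{proposition}

\begin{proof}
Set $q_\infty=i\jy N'(\Phi)$ and
$q(\tau)=i\jy N'(W)=\chi(\ell y)^{2\si}q_\infty$. Then
$|q|+|\nabla q|\lesssim\jy^{-1}$, and $q(\tau)\to q_\infty$ in $W^{1,\infty}$.
We look for
\begin{equation}\label{eq:duh}
v(\tau)=-\int_\tau^\infty\U(\tau,\tau')(qh+F)(\tau')\,d\tau',\qquad
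h=\jy^{-1}v .
\end{equation}
In terms of $h$, this is the equation $h+\mathcal Kh=h_0$, where
\[
(\mathcal Kh)(\tau)=\int_0^\infty\Gamma(\tau,s)h(\tau+s)\,ds,\qquad
\Gamma(\tau,s)=\jy^{-1}\U(\tau,\tau+s)\,q(\tau+s),
\]
and $h_0=-\jy^{-1}\int_\tau^\infty\U(\tau,\tau')F(\tau')\,d\tau'$. By
\eqref{eq:back},
\[
\|\Gamma(\tau,s)\|_{H^1\to H^1}\lesssim e^{\kappa_0s},\qquad
\|h_0(\tau)\|_{H^1}\lesssim e^{-\kappa_2\tau}.
\]
The operator $\Gamma_\infty(s)=\jy^{-1}S_b(-s)q_\infty$ obeys the same bound as
$\Gamma$. We regard these operators as acting on the complexification of the
real Hilbert space of even $H^1$ functions.

\emph{Step 1: compactness.} We claim that $\Gamma_\infty(s)$ is compact and
norm continuous for $s>0$. We also claim that
$\Gamma(\tau,s)\to\Gamma_\infty(s)$ in norm as $\tau\to\infty$, locally
uniformly in $s>0$.

The operator $\U(\tau,\tau+s)$ is a scalar multiple of a dilation, both
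independent of $\tau$, followed by
\[
\exp\Big(i\,\frac{1-e^{-2bs}}{2b}\big(-\Delta+\ell(\tau)^4V\big)\Big).
\]
By Mehler's formula, its integral kernel converges to the continuous kernel of
$S_b(-s)$, locally uniformly in $s>0$ and in the space variables. If $g_1,g_2$
are bounded with compact support, the claims thus hold for
$g_1\U(\tau,\tau+s)g_2$ in the Hilbert--Schmidt norm on $L^2$. By uniform
approximation, they hold in the operator norm on $L^2$ whenever $g_1,g_2$ are
bounded and vanish at infinity.

To pass to $H^1$, we use the commutation relation of the harmonic oscillator,
\[
\d_j\,\U(\tau,\tau+s)=\U(\tau,\tau+s)\big((e^{bs}+o(1))\d_j+o(1)y_j\big),
\]
where the $o(1)$ are scalars tending to zero as $\tau\to\infty$. As $y_jq$ is
bounded, $\d_j(\Gamma h)$ is a sum of operators of the previous type applied to
$h$ and $\d_jh$, up to $o(1)\|h\|_{L^2}$. This proves the claims.

\emph{Step 2: the limit operator.} The function
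$\hat\Gamma(z)=\int_0^\infty e^{-zs}\Gamma_\infty(s)\,ds$ is holomorphic for
$\RE z>\kappa_0$, with compact values. By the Riemann--Lebesgue lemma, it tends
to zero in norm as $|z|\to\infty$ in $\RE z\ge\kappa_1$. By the analytic
Fredholm theorem, $1+\hat\Gamma(z)$ is invertible in this half-plane except at
finitely many points.

Choose $\kappa\in(\kappa_1,\kappa_2)$ such that the line $\RE z=\kappa$ avoids
these points. Let $\mathcal K_\infty$ be defined like $\mathcal K$, with
$\Gamma_\infty$ in place of $\Gamma$. By Plancherel's theorem,
$1+\mathcal K_\infty$ is invertible on
$\mathfrak H=L^2(\R,e^{2\kappa\tau}d\tau;H^1)$.

\emph{Step 3: conclusion.} For $\tau<\tau_1$, redefine
$\Gamma(\tau,s)=\Gamma_\infty(s)$ and $h_0(\tau)=0$. Then $h_0\in\mathfrak H$,
and
\[
\|\mathcal K-\mathcal K_\infty\|_{\mathfrak H\to\mathfrak H}\le
\int_0^\infty e^{-\kappa s}\sup_{\tau\ge\tau_1}
\|\Gamma(\tau,s)-\Gamma_\infty(s)\|\,ds .
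\]
This tends to zero as $\tau_1\to\infty$, by Step~1 and dominated convergence.
For large $\tau_1$ we can thus solve $h+\mathcal Kh=h_0$ in $\mathfrak H$. By
uniqueness, $h$ takes values in the original real space.

Define $v$ on $[\tau_1,\infty)$ by the integral in \eqref{eq:duh}. Then
$\jy^{-1}v=h$, so $\d_\tau v=\A v+F$. By \eqref{eq:back} and Cauchy--Schwarz,
$\|v\|_{(\tau)}\lesssim e^{-\kappa\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}, case (c)]
Take $\delta=\min(\eta,s_c)$ and $\eps=\ell^{1-s_c}$. Since
$(1-s_c)(1+\delta)\le1$, assumption (A) of Proposition~\ref{prop:glue} follows
from \eqref{eq:resid}. Assumption (B) is Proposition~\ref{prop:lin2}, with
$\kappa_1=(1+\delta/4)\kappa_0$ and $\kappa_2=(1+\delta/2)\kappa_0$.

We obtain a solution of \eqref{eq:resc} with
$\|\nabla w\|_{L^2}\to\|\nabla\Phi\|_{L^2}$. Here $\ell^2=2b(T-t)$, and
\eqref{eq:norms} gives the stated rate. In the original equation
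\eqref{eq:nls}, the condition on the damping reads $a<a_0|\l|$.
\end{proof}

\end{document}
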